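\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\Mn}{\ensuremath{\mathrm{M}^\natural}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\out}{\operatorname{out}}

\title{Optimal Verification under Uncertainty:\\ From Matroids to Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In explorable uncertainty, each weight of an optimization problem lies in a known set and can be revealed by a costly query. The verification problem asks for a cheapest set of queries whose answers prove some solution optimal. Diwan, Hellerstein, Megow and Schl\"oter solved it in polynomial time for minimum-weight matroid bases.

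We extend their theorem to all \Mn-convex objectives, which include valuated matroids and, up to sign, gross substitutes valuations. Our algorithm consists of one greedy run and one minimum cut, and its $O(n^2)$ function evaluations are optimal. Unless $\mathrm{P}=\mathrm{NP}$, no larger class closed under convolution and addition of linear functions is tractable. For spanning trees, we show that verification is equivalent to minimum $s$--$t$ cut up to a logarithmic factor, so it takes almost-linear time for polynomially bounded integer costs. Finally, for the online problem with a promised optimal solution and arbitrary query costs, we show that the best competitive ratio is $2$ deterministically and $3/2$ with randomization.
\end{abstract}

\section{Introduction}

Suppose we must choose a subset $X$ of an $n$-element set $E$ so as to minimize
\[
 \varphi(X)+\sum_{e\in X}w_e .
\]
The function $\varphi$ is known and equals $+\infty$ on infeasible sets. About each weight $w_e$ we know only an \emph{uncertainty area} $A_e$ that contains it. A query of cost $c_e\ge0$ discloses $w_e$. A set of queries is a \emph{certificate} if its answers prove that one particular solution is optimal, whatever the other weights are. In the \emph{verification problem} the true weights are part of the input, and we look for a cheapest certificate. Its cost is the benchmark for online query strategies.

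If $\varphi$ is zero on the bases of a matroid and infinite elsewhere, we obtain the minimum-weight basis (MWB) problem, with the minimum spanning tree (MST) problem as a special case. For an example, take a triangle whose edges have area $[0,1]$, weight $0$, and query costs $1$, $2$ and $3$. Every spanning tree is minimum, and a tree is verified exactly when both of its edges are queried. The three trees thus have verification costs $3$, $4$ and $5$, so an algorithm has to choose the solution as well as the queries.

Diwan, Hellerstein, Megow and Schl\"oter~\cite{DHMS} proved that MWB verification can be solved in polynomial time. This paper asks how far their theorem extends and how fast the problem can be solved. We show that it extends to the \Mn-convex functions of discrete convex analysis and, in a precise sense, no further. This class contains problems that have no MWB formulation on $E$. For instance, $E$ may be a set of machines with uncertain rental prices, and $\varphi(X)$ the cost of a cheapest one-to-one assignment of given jobs to $X$. Or $-\varphi$ may be the valuation of a gross substitutes buyer who faces uncertain prices.

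\subsection*{Related Work}

\noindent\textbf{Verification problems\ }
Erlebach and Hoffmann~\cite{EH} solved MST verification for areas that are open intervals or single points, by a reduction to bipartite vertex cover. Diwan et al.~\cite{DHMS} allow any matroid and any finite unions of bounded intervals. They select a basis by repeatedly applying six contraction and deletion rules, and then solve a vertex cover problem. They state no explicit time bound, and for a graph with $m$ edges their vertex cover instance can have $\Theta(m^2)$ edges. To our knowledge, theirs is the most general previous result. Verification is hard for cheapest set problems~\cite{EHK} and for knapsack~\cite{Sch}. Merino and Soto~\cite{MS} compute query sets that work for all weights at once, and Diwan, Hellerstein, Khanna and Song~\cite{DHKS} study a stochastic MST variant.

\medskip
\noindent\textbf{Online algorithms\ }
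When the weights are hidden and the areas are open intervals or points, the best deterministic competitive ratio for MST and MWB is $2$~\cite{EHKMR,EHK}. Megow, Mei{\ss}ner and Skutella~\cite{MMS} place the randomized ratio between $3/2$ and $1+1/\sqrt2$; see Ghasemi Nezhad~\cite{GN} for recent progress on special cases. For general areas, Diwan et al.~\cite{DHMS} introduced a promise variant in which the algorithm is told an optimal basis. They gave a deterministic $2$-competitive algorithm for unit query costs.

\medskip
\noindent\textbf{Discrete convexity\ }
\Mn-convex functions generalize the valuated matroids of Dress and Wenzel~\cite{DW}. Their negatives are exactly the gross substitutes valuations~\cite{FY}; we refer to Murota's survey~\cite{Mur}. Gul and Stacchetti~\cite{GS} identified gross substitutes as a maximal class for the existence of market equilibria. Our dichotomy is a statement of the same kind about verification.

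\subsection*{Our Results}

Our main result (Theorem~\ref{thm:main}) solves the verification problem for every \Mn-convex $\varphi$, with arbitrary costs and arbitrary areas. The algorithm uses $O(n^2)$ evaluations of $\varphi$, which is optimal, and one minimum cut.

We keep the two phases of~\cite{DHMS} and the use of vertex covers from~\cite{EH,DHMS}. The new ingredient is that the first phase needs no matroid structure. For \emph{every} $\varphi$, an optimal solution of least verification cost is found by breaking ties with one explicit linear function (Theorem~\ref{thm:ties}). This replaces all contraction and deletion rules.

For spanning trees we determine the complexity up to a logarithmic factor (Theorem~\ref{thm:mst}). Verification on $m$ edges reduces in $O(m\log m)$ time to one minimum $s$--$t$ cut, and minimum $s$--$t$ cut reduces to verification in linear time. For polynomially bounded integer costs, this gives a deterministic $m^{1+o(1)}$-time algorithm.

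We then prove a dichotomy (Theorem~\ref{thm:dichotomy}). From any one function that is not \Mn-convex, convolution and addition of linear functions produce instances on which optimization is easy but verification is NP-hard. Verification is also NP-hard for the intersection of two matroids.

As an application, we settle the online promise problem for arbitrary costs and all \Mn-convex functions (Theorem~\ref{thm:online}). The optimal ratios are $2$ and, with randomization, $3/2$. Two rounds of queries suffice for both.

We leave two questions open. One is the optimal number of \emph{independence} queries for MWB verification; these are more informative than evaluations of $\varphi$ (see Observation~\ref{obs:indep}). The other is the randomized online ratio without a promise.

\section{Preliminaries}\label{sec:prelim}

We write $X+e$ for $X\cup\{e\}$, $X-e$ for $X\setminus\{e\}$, and $X\triangle Y$ for the symmetric difference. A vector $p\in\R^E$ is identified with the linear function $p(X)=\sum_{e\in X}p_e$. Logarithms are binary.

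\subsection{Set function basics}

A \emph{set function} is a map $\varphi\colon2^E\to\R\cup\{+\infty\}$. Sets of finite value are \emph{feasible}, and we assume that there is at least one. The \emph{indicator} of a set family is $0$ on the family and $+\infty$ elsewhere. A set $Y$ is a \emph{neighbor} of $X$ if $|X\setminus Y|\le1$ and $|Y\setminus X|\le1$.

\begin{definition}
A set function $\varphi$ is \emph{\Mn-convex} if for all feasible $X,Y$ and all $e\in X\setminus Y$,
\begin{equation}\label{eq:exchange}
 \varphi(X)+\varphi(Y)\ge\min\Bigl\{\varphi(X-e)+\varphi(Y+e),\ \min_{f\in Y\setminus X}\bigl[\varphi(X-e+f)+\varphi(Y+e-f)\bigr]\Bigr\}.
\end{equation}
\end{definition}

The indicators of the bases and of the independent sets of a matroid are \Mn-convex, and adding a linear function preserves \Mn-convexity. The \emph{convolution} of set functions $\varphi_1,\dots,\varphi_k$ on ground sets $E_1,\dots,E_k\subseteq E$ is
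\[
 \varphi(X)=\min\Bigl\{\textstyle\sum_i\varphi_i(X_i)\ :\ \text{the sets $X_i\subseteq E_i$ are pairwise disjoint with union $X$}\Bigr\}.
\]
This operation generalizes matroid union. We use three known facts.

\begin{proposition}[{\cite{GS,FY}; see \cite[Section~3.2]{Mur}}]\label{prop:si}
A set function $\varphi$ is \Mn-convex if and only if, for every $p\in\R^E$, every feasible set that does not minimize $\varphi+p$ has a neighbor on which $\varphi+p$ is smaller.
\end{proposition}

\begin{proposition}[cf.~\cite{DW}]\label{prop:greedy}
Given a feasible set, a greedy algorithm minimizes an \Mn-convex function with $O(n^2)$ evaluations. It uses the function values only in comparisons.
\end{proposition}

\begin{proposition}[{\cite{MurVMI}; see \cite[Sections~6 and~11]{Mur}}]\label{prop:conv}
A convolution of \Mn-convex functions is \Mn-convex if it has a feasible set. If the functions are given by tables of rational values, then valuated matroid intersection evaluates the convolution, and finds a feasible set, in polynomial time.
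\end{proposition}

Appendix~\ref{app:prelim} proves Proposition~\ref{prop:greedy} in the form stated here.

\subsection{Uncertain weights and certificates}

An \emph{instance} consists of a set function $\varphi$ and, for each $e\in E$, an area $A_e\subseteq\R$, a weight $w_e\in A_e$ and a cost $c_e\ge0$. The areas are arbitrary sets. Our algorithms need only $L_e=\inf A_e$ and $U_e=\sup A_e$, which may be infinite. A set is \emph{optimal} if it minimizes $\varphi+w$. For a feasible set $X$, let
\[
 \gap(X)=(\varphi+w)(X)-\min(\varphi+w).
\]

\begin{definition}[Certificates, following~\cite{DHMS}]
A vector $w'\in\prod_eA_e$ is \emph{consistent} with $Q\subseteq E$ if it agrees with $w$ on $Q$. The set $Q$ \emph{verifies} $B$ if $B$ minimizes $\varphi+w'$ for all $w'$ consistent with $Q$. A \emph{certificate} is a set that verifies some $B$. The \emph{verification cost} of an optimal set $B$ is the least $c(Q)$ over all $Q$ that verify $B$.
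\end{definition}

Since $w$ is always consistent, only optimal sets can be verified. For an optimal set $B$, the \emph{slack} of $e$ measures how far its weight can move to the disadvantage of $B$:
\[
 \delta^B_e=\begin{cases}U_e-w_e&\text{if }e\in B,\\ w_e-L_e&\text{if }e\notin B.\end{cases}
\]

\begin{lemma}\label{lem:slack}
A set $Q$ verifies an optimal set $B$ if and only if
\begin{equation}\label{eq:slack}
 \delta^B\bigl((X\triangle B)\setminus Q\bigr)\le\gap(X)
\end{equation}
for all feasible $X$. If $\varphi$ is \Mn-convex, it suffices to check the feasible neighbors $X$ of $B$.
\end{lemma}

\begin{proof}
For any feasible $X$ and any $w'$,
\[
 (\varphi+w')(B)-(\varphi+w')(X)=\sum_{e\in B\setminus X}(w'_e-w_e)+\sum_{e\in X\setminus B}(w_e-w'_e)-\gap(X).
\]
The coordinates of a consistent $w'$ vary independently, so the supremum of this expression is $\delta^B((X\triangle B)\setminus Q)-\gap(X)$. Thus~\eqref{eq:slack} says that no consistent $w'$ makes $X$ better than $B$. This proves the first claim. The second follows from Proposition~\ref{prop:si} with $p=w'$.
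\end{proof}

\section{Choosing an optimal solution of least verification cost}\label{sec:ties}

In this section $\varphi$ is an arbitrary set function. Define $\sigma\in\R^E$ by
\begin{equation}\label{eq:sigma}
 \sigma_e=\begin{cases}\phantom{-}c_e&\text{if }L_e=w_e<U_e,\\-c_e&\text{if }L_e<w_e=U_e,\\\phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:ties}
For every instance there is a number $\kappa$ such that each optimal set $B$ has verification cost $\sigma(B)+\kappa$. Hence any set that lexicographically minimizes $(\varphi+w,\sigma)$ is verified by a minimum-cost certificate.
\end{theorem}

The reason is that a certificate splits into two independent parts. Let $R$ be the set of elements that lie in some optimal set but not in all of them. For an optimal set $B$, let
\[
 R_B=\{e\in R:\delta^B_e>0\}.
\]

\begin{lemma}\label{lem:split}
There is a family $\mathcal Q$ of subsets of $E\setminus R$ such that, for every optimal set $B$, a set $Q$ verifies $B$ if and only if $R_B\subseteq Q$ and $Q\setminus R\in\mathcal Q$.
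\end{lemma}

\begin{proof}
Suppose that $Q$ verifies $B$, and let $e\in R_B$. Since $e\in R$, some optimal set $X$ has $e\in X\triangle B$. As $\gap(X)=0$ and $\delta_e^B>0$, inequality~\eqref{eq:slack} forces $e\in Q$. So $R_B\subseteq Q$ is necessary.

Now assume $R_B\subseteq Q$. The elements of $R\setminus Q$ then have slack zero. By Lemma~\ref{lem:slack}, $Q$ verifies $B$ if and only if
\[
 \delta^B\bigl((X\triangle B)\setminus(Q\cup R)\bigr)\le\gap(X)\qquad\text{for all feasible }X.
\]
All optimal sets agree outside $R$. Therefore neither $(X\triangle B)\setminus R$ nor the slacks outside $R$ depend on $B$. The displayed condition is thus a condition on $Q\setminus R$ alone, and it defines $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
By Lemma~\ref{lem:split}, the verification cost of $B$ is $c(R_B)+\min_{Q\in\mathcal Q}c(Q)$. Write $[\cdot]$ for the truth value of a condition, so that $\sigma_e=c_e[w_e<U_e]-c_e[L_e<w_e]$. Then
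\begin{align*}
 c(R_B)&=\sum_{e\in R\cap B}c_e[w_e<U_e]+\sum_{e\in R\setminus B}c_e[L_e<w_e]\\
 &=\sigma(B)-\sigma(B\setminus R)+\sum_{e\in R}c_e[L_e<w_e].
\end{align*}
The last two terms are the same for all optimal sets $B$.
\end{proof}

\section{Computing a minimum-cost certificate for an \Mn-convex function}\label{sec:cover}

Let $\varphi$ be \Mn-convex and let $B$ be optimal. By Lemma~\ref{lem:slack}, only inequalities with at most two elements matter. We record them in a graph, which generalizes the auxiliary graphs of~\cite{EH,DHMS}.

\begin{definition}\label{def:graph}
The \emph{conflict graph} $G^B$ is the bipartite graph with sides $B$ and $E\setminus B$ in which $e\in B$ and $f\notin B$ are adjacent if $B-e+f$ is feasible and
\begin{equation}\label{eq:edge}
 U_e-L_f>\varphi(B-e+f)-\varphi(B).
\end{equation}
An element $v$ is \emph{mandatory} if $\delta^B_v>\gap(X)$ for some feasible neighbor $X$ of $B$ with $v\in X\triangle B$. We denote the set of mandatory elements by $M^B$.
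\end{definition}

Adding $w_f-w_e$ to both sides of~\eqref{eq:edge} gives the equivalent condition $\delta^B_e+\delta^B_f>\gap(B-e+f)$.

\begin{lemma}\label{lem:cover}
A set $Q$ verifies $B$ if and only if $Q$ is a vertex cover of $G^B$ that contains $M^B$.
\end{lemma}

\begin{proof}
If $Q$ misses a mandatory element or both ends of an edge, then the corresponding neighbor of $B$ violates~\eqref{eq:slack}. Conversely, let $Q\supseteq M^B$ be a vertex cover and let $X$ be a feasible neighbor of $B$. If $(X\triangle B)\setminus Q$ is empty, then~\eqref{eq:slack} holds because $\gap(X)\ge0$. If it has one element, then~\eqref{eq:slack} holds because that element is not mandatory. If it has two elements, then~\eqref{eq:slack} holds because they are not adjacent.
\end{proof}

\begin{algo}[Computing a minimum-cost certificate]\label{alg:main}\leavevmode
\begin{enumerate}
\item Use the greedy algorithm to find a set $B$ that lexicographically minimizes $(\varphi+w,\sigma)$.
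\item Evaluate $\varphi$ on the neighbors of $B$, and construct $G^B$ and $M^B$.
\item Find a minimum-cost vertex cover $S$ of $G^B-M^B$. Return $B$ and $Q=S\cup M^B$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Let $\varphi$ be \Mn-convex, given by an evaluation oracle and one feasible set. Algorithm~\ref{alg:main} returns a minimum-cost certificate and a set that it verifies. It uses $O(n^2)$ evaluations and arithmetic operations, and one minimum $s$--$t$ cut in a network with $O(n^2)$ arcs. Every deterministic algorithm needs at least $\lfloor n^2/4\rfloor$ evaluations in the worst case.
\end{theorem}

\begin{proof}
For sufficiently small $\varepsilon>0$, comparing two values of the \Mn-convex function $\varphi+w+\varepsilon\sigma$ is the same as comparing the pairs $(\varphi+w,\sigma)$ lexicographically. So Proposition~\ref{prop:greedy} implements Step~1 without computing $\varepsilon$. Step~2 inspects $O(n^2)$ sets. Step~3 is the usual minimum cut formulation of bipartite vertex cover. By Lemma~\ref{lem:cover}, $Q$ is a cheapest set that verifies $B$. By Theorem~\ref{thm:ties}, it is a minimum-cost certificate.

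For the lower bound, fix $B$ with $|B|=\lfloor n/2\rfloor$. Take unit costs, areas $\{0,1\}$, weight $0$ on $B$ and weight $1$ elsewhere. If $\varphi$ is the indicator of $\{B\}$, the algorithm must return $Q=\emptyset$. For $e\in B$ and $f\notin B$, the indicator of $\{B,B-e+f\}$ is also \Mn-convex, but $\emptyset$ is not a certificate for it. The two functions differ only at $B-e+f$, so all $\lfloor n^2/4\rfloor$ such sets must be evaluated.
\end{proof}

For a matroid of rank $r$, Step~1 is the ordinary greedy algorithm with the elements sorted by $(w_e,\sigma_e)$, and the whole algorithm makes at most $n+r(n-r)$ independence queries. With unit costs we can avoid constructing $G^B$; the proof is in Appendix~\ref{app:cover}.

\begin{observation}\label{obs:indep}
For a matroid of rank $r\ge2$ and unit costs, a minimum-cost certificate can be found in polynomial time with $O\bigl((n+r\log r)\sqrt r\bigr)$ independence queries.
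\end{observation}

\section{Verifying a minimum spanning tree in almost-linear time}\label{sec:mst}

In this section $E$ is the edge set of a connected multigraph without loops, $m=|E|$, and $\varphi$ is the indicator of the spanning trees.

\begin{theorem}\label{thm:mst}\leavevmode
\begin{enumerate}
\item[(a)] MST verification reduces in $O(m\log m)$ time to one minimum $s$--$t$ cut in a digraph with $O(m\log m)$ arcs. For polynomially bounded integer costs, it can be solved deterministically in time $m^{1+o(1)}$.
\item[(b)] Minimum $s$--$t$ cut in a digraph with $m$ arcs reduces in linear time to MST verification with $O(m)$ edges. The areas can be chosen all equal to $\{0,1\}$, or all open intervals.
\end{enumerate}
\end{theorem}

To prove~(a), we represent the conflict graph by reachability in a sparse digraph. We use a variant of the heavy path decomposition of Sleator and Tarjan~\cite{ST}, proved in Appendix~\ref{app:mst}.

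\begin{lemma}\label{lem:paths}
For a tree with at most $m$ edges, one can construct in $O(m\log m)$ time a family of edge sets with the following properties. Each edge lies in $O(\log m)$ of the sets. Each path is a union of $O(\log m)$ of the sets, and these can be listed in $O(\log m)$ time.
\end{lemma}

For a spanning tree $B$ and $f\notin B$, let $P_f$ be the path in $B$ between the ends of $f$.

\begin{lemma}\label{lem:network}
Given a spanning tree $B$ and a key $k_e\in\R\cup\{\pm\infty\}$ for each $e\in E$, one can construct in $O(m\log m)$ time a digraph whose nodes include $E$, such that $e\in B$ reaches $f\in E\setminus B$ if and only if $e\in P_f$ and $k_e>k_f$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:paths} to $B$. Each set of the family has a \emph{current node}, which is initially a new isolated node. Process $E$ by decreasing key, taking non-tree edges first among equal keys.
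\begin{itemize}
\item For $e\in B$ and each set $S$ that contains $e$, create a node with incoming arcs from $e$ and from the current node of $S$. Make it the current node of $S$.
\item For $f\notin B$, write $P_f$ as a union of $O(\log m)$ sets and add arcs from their current nodes to $f$.
\end{itemize}
At all times, the current node of $S$ is reached by exactly the processed edges of $S$, and it receives no further incoming arcs. When $f$ is processed, the processed tree edges are those with key larger than $k_f$. This gives the claimed reachability. After sorting, each edge takes $O(\log m)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
(a) Compute $B$ by Kruskal's algorithm with the edges sorted by $(w_e,\sigma_e)$. The other spanning trees that are neighbors of $B$ are the sets $B-e+f$ with $e\in P_f$, and they have gap $w_f-w_e$. By Definition~\ref{def:graph}, such a pair
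\begin{itemize}
\item makes $e$ mandatory if $U_e>w_f$,
\item makes $f$ mandatory if $w_e>L_f$,
\item is an edge of $G^B$ if $U_e>L_f$.
\end{itemize}
Each of these conditions compares a key of $e$ with a key of $f$, so we apply Lemma~\ref{lem:network} three times. In the first digraph, a backward search from $E\setminus B$ finds $M^B\cap B$. In the second, a forward search from $B$ finds $M^B\setminus B$.

In the third digraph, give every arc capacity $c(E)+1$. Add an arc $(s,e)$ of capacity $c_e$ for each $e\in B\setminus M^B$, and an arc $(f,t)$ of capacity $c_f$ for each $f\in E\setminus(B\cup M^B)$. A minimum cut contains only added arcs. A set of added arcs separates $s$ from $t$ if and only if the corresponding elements cover $G^B-M^B$. So one minimum cut completes Algorithm~\ref{alg:main}. The time bound follows from~\cite{BCK}, which computes a maximum flow with polynomially bounded integer capacities deterministically in almost-linear time.

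(b) We adapt the classical correspondence between cuts and selection problems~\cite{PR}. Let $(V,D)$ be a digraph without loops or isolated vertices, with capacities $\mu\ge0$. Let $\out(S)$ be the total capacity of the arcs leaving $S$. Build a multigraph on $V+z$ as follows.
\begin{itemize}
\item For each arc $(u,v)$, add an edge $uv$ of weight $1$ and cost $\mu_{(u,v)}$.
\item For each $u\in V$, add an edge $zu$ of weight $0$. Its cost is $0$ if $u=s$, $\mu(D)+1$ if $u=t$, and $\out(\{u\})$ otherwise.
\end{itemize}
Let all areas be $\{0,1\}$, or let $A_e=(w_e-1,w_e+1)$ for all $e$. The star $B$ at $z$ is the unique MST. For both choices of areas, $M^B$ is empty and $G^B$ joins each edge $uv$ to $zu$ and $zv$.

Consider certificates whose star edges are $\{zu:u\in S\}$. The cheapest one adds the edges of all arcs outside $D[S]$, the set of arcs with both ends in $S$. The choice $S=\emptyset$ costs $\mu(D)$, so an optimal $S$ avoids $t$. Adding $s$ to $S$ never increases the cost. For $s\in S$ and $t\notin S$, the cost is
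\[
 \sum_{u\in S-s}\out(\{u\})+\mu(D)-\mu(D[S])=\out(S)+\mu(D)-\out(\{s\}).
\]
A minimum-cost certificate therefore yields a minimum $s$--$t$ cut.
\end{proof}

\section{Hardness beyond \Mn-convex functions}\label{sec:hard}

Let $\Gamma$ be a fixed finite collection of set functions whose finite values are rational. In the problem $\textsc{Verify}(\Gamma)$, the function $\varphi$ is presented as a convolution of $\varphi_1,\dots,\varphi_k$. Each $\varphi_i$ arises from a member of $\Gamma$ by renaming its elements and adding a linear function.

\begin{theorem}\label{thm:dichotomy}
If every member of $\Gamma$ is \Mn-convex, then $\textnormal{\textsc{Verify}}(\Gamma)$ is solvable in polynomial time. Otherwise it is NP-hard, and at least as hard to approximate as minimum vertex cover. The hardness holds for unit costs, areas that are open intervals or points, a unique optimal set, and functions $\varphi$ for which $\varphi+p$ can be minimized in polynomial time for every rational $p$.
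\end{theorem}

In particular, the Unique Games Conjecture rules out every constant approximation factor below $2$ in the second case~\cite{KR}. The next lemma provides the gadget for the reduction.

\begin{lemma}\label{lem:edge}
If a rational set function $\gamma$ is not \Mn-convex, then for some rational vector $q$ the function $\gamma+q$ has exactly two minimizers $X$ and $Y$, with $|Y\setminus X|\ge2$.
\end{lemma}

\begin{proof}
Let $\chi_Z$ be the incidence vector of $Z$, and consider the polyhedron
\[
 P=\operatorname{conv}\{(\chi_Z,y): Z\text{ feasible},\ y\ge\gamma(Z)\}.
\]
Since every $\chi_Z$ is a vertex of the unit cube, the vertices of $P$ are exactly the points $(\chi_Z,\gamma(Z))$.

By Proposition~\ref{prop:si}, there are $p$ and a feasible set $X$ that does not minimize $\gamma+p$ but has no better neighbor. The vertex of $X$ does not minimize the functional $(p,1)$ over $P$, so the functional decreases along some edge of $P$ at this vertex. It increases along the only unbounded direction of $P$. Hence the edge is bounded and ends in the vertex of a better set $Y$, which cannot be a neighbor of $X$.

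This edge is the set of minimizers over $P$ of some rational functional $(q,q_0)$. Since the edge is bounded, $q_0>0$, and we scale to $q_0=1$. Then $X$ and $Y$ are the only minimizers of $\gamma+q$. Exchanging their names if necessary, we have $|Y\setminus X|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first claim follows from Proposition~\ref{prop:conv} and Theorem~\ref{thm:main}. For the second, apply Lemma~\ref{lem:edge} to a member $\gamma$ that is not \Mn-convex, and fix distinct $a,b\in Y\setminus X$. Additive constants are irrelevant, so assume that $\psi=\gamma+q$ vanishes on $X$ and $Y$. Choose a rational $\eta>0$ such that $\psi\ge2\eta$ on all other sets.

\emph{Construction.} Let $H$ be a graph without isolated vertices. For each edge $i=uv$ of $H$, take a copy $\psi_i$ of $\psi$ in which $a$ and $b$ are renamed $u$ and $v$, and all other elements are private to $i$. Let $X_i$ and $Y_i$ be the copies of $X$ and $Y$, and let $\varphi$ be the convolution of the $\psi_i$. Private elements have area $\{0\}$. Vertices of $H$ have area $(-\eta,2\eta)$ and weight $\eta$. All costs are $1$.

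\emph{Certificates.} For $w'\in\prod_eA_e$ and $i=uv$, the function $\psi_i+w'$ equals $0$ on $X_i$, equals $w'_u+w'_v$ on $Y_i$, and is positive on all other sets. The sets $X_i$ consist of private elements, so they are disjoint. It follows that $B=\bigcup_iX_i$ is the unique optimal set, and that $(\varphi+w')(B)=0$ for every $w'$.

If $Q$ contains a vertex cover of $H$, then $w'_u+w'_v>0$ for every edge $uv$ and every consistent $w'$. Hence $Q$ verifies $B$. If $Q$ misses both ends of an edge $i=uv$, set $w'_u=w'_v=-\eta/2$. Replacing $X_i$ by $Y_i$ then gives a set of negative value, so $Q$ does not verify $B$. The certificates are therefore exactly the sets that contain a vertex cover of $H$.

\emph{Optimization.} Fix $p$. For an edge $i=uv$ and $S\subseteq\{u,v\}$, let $h_i(S)$ be the minimum of $\psi_i+p$ over the sets that meet $\{u,v\}$ in $S$. Replace infinite values by a sufficiently large number. To minimize $\varphi+p$, we must choose pairwise disjoint sets $S_i$ that minimize $\sum_ih_i(S_i)$. For a fixed $i$, write
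\[
 h_i(S)-h_i(\emptyset)=\alpha[u\in S]+\alpha'[v\in S]+\beta[S=\{u,v\}].
\]
Introduce new vertices $x_i$ and $y_i$. If $\beta\le0$, create edges $ux_i$, $vy_i$ and $uv$ of weights $\alpha$, $\alpha'$ and $\alpha+\alpha'+\beta$. If $\beta>0$, create edges $ux_i$, $vx_i$ and $vy_i$ of weights $\alpha$, $\alpha'$ and $\alpha'+\beta$. In both cases, the lightest matching among the three edges that covers exactly $S$ within $\{u,v\}$ has weight $h_i(S)-h_i(\emptyset)$. So the problem reduces to finding a minimum-weight matching, which takes polynomial time~\cite{Schr}.
\end{proof}

For downward-closed set systems the linear terms are unnecessary, and the theorem singles out matroids.

\begin{corollary}
Let $\mathcal I$ be a nonempty downward-closed family. Verification for convolutions of copies of the indicator of $\mathcal I$ is solvable in polynomial time if $\mathcal I$ is a matroid, and is NP-hard otherwise.
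\end{corollary}

\begin{proof}
Only the hardness needs proof. If $\mathcal I$ is not a matroid, there are $X,Y\in\mathcal I$ with $X\setminus Y=\{z\}$, $Y\setminus X=\{a,b\}$ and $X+a,X+b\notin\mathcal I$~\cite[Chapter~39]{Schr}. Set $q_a=q_b=-1$ and $q_z=-2$. Let $q$ be $-3$ on $X\cap Y$ and $3$ outside $X\cup Y$. Then $X$ and $Y$ are the only minimizers of $q$ over $\mathcal I$, and we use them in the reduction above. Since $q_a=q_b$, every element has the same coefficient in all copies that contain it. We can therefore remove the linear terms from the copies and shift the weights and areas instead.
\end{proof}

The theorem of Diwan et al.\ does not extend to two matroids either.

\begin{observation}
Verification is NP-hard for minimum-weight perfect matchings in bipartite graphs, and hence for common bases of two matroids.
\end{observation}

\begin{proof}
Given a graph $H$, create for each vertex $v$ an edge $v'v''$ with weight $0$ and area $(-1,2)$, and identify this edge with $v$. For each edge $uv$ of $H$, create edges $u'v''$ and $v'u''$ with area $\{1\}$. All costs are $1$. The edges $v'v''$ form the unique optimal matching.

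A perfect matching corresponds to a permutation that moves each vertex of some set $K$ to an adjacent vertex and fixes the rest. For this matching, \eqref{eq:slack} reads $2|K\setminus Q|\le|K|$. If $Q$ covers $H$, the permutation maps $K\setminus Q$ into $K\cap Q$, so the inequality holds. If $Q$ misses an edge $uv$, the transposition of $u$ and $v$ violates it.
\end{proof}

\section{Applications}\label{sec:online}

We turn to the online promise problem of~\cite{DHMS}. The algorithm knows $\varphi$, the areas, the costs, and a set $B$ that is optimal for the hidden weights. It must make queries until they verify $B$. The weights are fixed before any random choices are made.

An algorithm is \emph{$\rho$-competitive} if its expected cost is at most $\rho$ times the verification cost of $B$. Diwan et al.\ also promise that $B$ has least verification cost. Under that promise our benchmark equals theirs, the minimum cost of any certificate.

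\begin{theorem}\label{thm:online}
For \Mn-convex functions with arbitrary areas and costs, the promise problem has a deterministic $2$-competitive algorithm and a randomized $3/2$-competitive algorithm. Both run in polynomial time and query in two rounds. Both ratios are best possible, even for a matroid with two elements and unit costs.
\end{theorem}

As in~\cite{HL,BDE}, we first query a vertex cover and then the elements that turn out to be mandatory. As in~\cite{MMS}, we bound the cost of the queries outside an optimal certificate. The new step is the choice of the cover.

\begin{lemma}\label{lem:random}
In a bipartite graph with vertex costs $c\ge0$, one minimum cut computation suffices to sample a vertex cover $S$ such that $\mathbb E[c(S\setminus Q)]\le c(Q)/2$ for every vertex cover $Q$.
\end{lemma}

\begin{proof}
Put the vertices of cost zero into $S$ and delete them. Then delete all isolated vertices. Call the two remaining sides $B$ and $F$. For $\lambda>0$, let $S_\lambda$ be a vertex cover that minimizes
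\[
 c_\lambda(S)=c(S\cap B)+\lambda\,c(S\cap F).
\]
We choose $\lambda$ uniformly from $(0,2)$ and use $S_\lambda$.

We first recall why these covers are nested, a standard fact about parametric cuts~\cite{GGT}. Let $\lambda<\lambda'$, $S=S_\lambda$ and $S'=S_{\lambda'}$. Put $x=c((S\setminus S')\cap B)$ and $y=c((S'\setminus S)\cap F)$. The sets
\[
 (S\cap S'\cap B)\cup\bigl((S\cup S')\cap F\bigr)\quad\text{and}\quad\bigl((S\cup S')\cap B\bigr)\cup(S\cap S'\cap F)
\]
are vertex covers. Comparing the first with $S$ gives $x\le\lambda y$, and comparing the second with $S'$ gives $\lambda'y\le x$. Hence $x=y=0$.

Moreover, $S_\lambda=F$ for small $\lambda$ and $S_\lambda=B$ for large $\lambda$. So every vertex has a threshold $t\in(0,\infty)$, at which it enters $S_\lambda$ if it lies in $B$ and leaves $S_\lambda$ if it lies in $F$. Let $B_t\subseteq B$ and $F_t\subseteq F$ be the vertices with threshold $t$. We claim that every vertex cover $Q$ satisfies
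\begin{equation}\label{eq:level}
 c(B_t\setminus Q)\le t\,c(F_t\cap Q)\qquad\text{and}\qquad t\,c(F_t\setminus Q)\le c(B_t\cap Q).
\end{equation}

Let $S^-$ and $S^+$ be the covers for $\lambda$ slightly below and slightly above $t$. By continuity, both minimize $c_t$. Remove $B_t\setminus Q$ from $S^+$ and add $F_t\cap Q$. The result is a vertex cover: a removed vertex lies in neither $Q$ nor $S^-$, so its neighbors lie in $Q\cap S^-\subseteq S^+\cup(F_t\cap Q)$. Optimality of $S^+$ gives the first inequality in~\eqref{eq:level}. The second follows in the same way, by removing $F_t\setminus Q$ from $S^-$ and adding $B_t\cap Q$.

Finally, $\Pr[\lambda<t]\le t/2$. Since $t(2-t)\le1$, we also have $\Pr[\lambda>t]=\max\{0,1-t/2\}\le1/(2t)$. Summing over the thresholds and using~\eqref{eq:level}, we obtain
\[
 \mathbb E[c(S_\lambda\setminus Q)]\le\sum_t\Bigl(\frac{c(B_t\setminus Q)}{2t}+\frac{t\,c(F_t\setminus Q)}2\Bigr)\le\sum_t\frac{c(F_t\cap Q)+c(B_t\cap Q)}2\le\frac{c(Q)}2.\qedhere
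\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Condition~\eqref{eq:edge} does not involve the weights, so the algorithm can construct $G^B$. In the first round it queries a vertex cover $S$ of $G^B$.

It can then decide for each $v\notin S$ whether $v$ is mandatory. Indeed, $w_v$ cancels from the inequality $\delta^B_v>\gap(X)$. If $X\triangle B=\{v\}$, no other weight occurs. If $X\triangle B=\{v,v'\}$, the inequality can hold only when $v$ and $v'$ are adjacent, and in that case $v'\in S$ and $w_{v'}$ is known. In the second round the algorithm queries $M^B\setminus S$. By Lemma~\ref{lem:cover}, this verifies $B$.

Let $Q^*$ be a cheapest set that verifies $B$. It is a vertex cover of $G^B$ that contains $M^B$, so
\[
 c(S\cup M^B)\le c(Q^*)+c(S\setminus Q^*).
\]
A minimum-cost vertex cover $S$ gives the ratio $2$. The cover from Lemma~\ref{lem:random} gives the ratio $3/2$.

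The standard lower bound example~\cite{EHKMR,MMS} remains valid under the promise. Let the bases be $B=\{e\}$ and $\{f\}$, with $A_e=(0,4)$, $A_f=(2,6)$ and unit costs. For the weights $(1,3)$, the only certificate of size at most one is $\{e\}$. For the weights $(3,5)$, it is $\{f\}$. In both cases $B$ is the unique optimum. Some element is queried first with probability at least $1/2$, and with probability $1$ if the algorithm is deterministic. Choose the weights for which this element is not a certificate. The expected cost is then at least $3/2$, respectively $2$, while the optimum is $1$.
\end{proof}

\appendix

\section{Proof deferred from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
We maintain a feasible set $X$ and a set $K\subseteq X$ that is contained in some minimizer. Initially $K=\emptyset$. Repeat the following steps.
\begin{enumerate}
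\item If $X\ne K$, let $Z=X-e$ for some $e\in X\setminus K$. Otherwise let $Z=X$.
\item Replace $X$ by a set of least value among the \emph{candidates} $Z$ and $Z+f$, $f\notin Z$.
\item If $X=K$, stop. Otherwise, if $X=Z+f$, add $f$ to $K$.
\end{enumerate}
The old $X$ is a candidate, so $X$ stays feasible. From one iteration to the next, $X\setminus K$ never grows, and every iteration but the last shrinks $X\setminus K$ or enlarges $K$. Hence there are at most $2n+1$ iterations, each with at most $n+1$ evaluations.

Suppose that $X=Z+f$ is chosen, and let $Y\supseteq K$ be a minimizer with $f\notin Y$. Apply~\eqref{eq:exchange} to $X$, $Y$ and $f$. The exchange turns $X$ into another candidate, whose value is at least $\varphi(X)$. So it turns $Y$ into a minimizer. This minimizer contains $K+f$, because $Y$ loses no element of $X$. The invariant is preserved.

At termination, $\varphi(K)\le\varphi(K+f)$ for all $f$. Let $Y$ be a smallest minimizer that contains $K$. If there were an $f\in Y\setminus K$, then~\eqref{eq:exchange} would give $\varphi(Y-f)+\varphi(K+f)\le\varphi(Y)+\varphi(K)$, making $Y-f$ a smaller one. So $Y=K$.
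\end{proof}

\section{Proof deferred from Section~\ref{sec:cover}}\label{app:cover}

\begin{proof}[Proof of Observation~\ref{obs:indep}]
Finding $B$ takes $n$ queries. We then use the binary search technique from matroid intersection~\cite{CLS}. For $f\notin B$ and $X\subseteq B$, the set $(B\setminus X)+f$ is independent if and only if $B-e+f$ is a basis for some $e\in X$. So one query decides whether such an $e$ exists, and $O(\log r)$ queries find one.

Taking $X=\{e\in B:w_e>L_f\}$ decides whether $f\in M^B$. To find $M^B\cap B$, go through all $f\notin B$ and search repeatedly among the elements $e$ with $U_e>w_f$ that have not been found yet. In total, $M^B$ costs $O(n+r\log r)$ queries.

By restricting $X$ to elements with $U_e>L_f$, we can also find an element adjacent to $f$ in $G^B$ within any prescribed subset of $B$. Run the Hopcroft--Karp algorithm~\cite{HK} on $G^B-M^B$, starting its searches from the side $E\setminus B$. It has $O(\sqrt r)$ phases, each consisting of a breadth-first and a depth-first search. These access the graph only by asking for an element adjacent to some $f$ among certain unvisited elements of $B$. In each search at most $r$ requests succeed, and at most one fails for each $f$. A phase therefore costs $O(n+r\log r)$ queries. The last breadth-first search yields a minimum vertex cover by K\H{o}nig's construction.
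\end{proof}

\section{Proof deferred from Section~\ref{sec:mst}}\label{app:mst}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Root the tree and partition its edges into downward \emph{heavy paths}. A path that enters a non-leaf vertex continues to a child with a largest subtree, and the edges to the other children start new paths. Every edge at the root also starts a path. Each upward path in the tree then meets $O(\log m)$ heavy paths.

Define sizes from the bottom up. For an edge $e$, let $\omega(e)$ be $1$ plus the total size of the heavy paths that start at the lower end of $e$. For a heavy path $P$, let $\omega(P)=\sum_{e\in P}\omega(e)$, which is at most $m$. The \emph{position} $\pi(e)$ of $e\in P$ is the total size of the edges above $e$ on $P$. Our family consists of the nonempty sets
\[
 \{e\in P:\ j2^k\le\pi(e)<(j+1)2^k\},
\]
where $P$ is a heavy path and $j,k\ge0$ are integers with $2^k\le\omega(P)$. Each edge lies in $O(\log m)$ of them. Since $\sum_P\omega(P)=O(m\log m)$, the family can be built and indexed by $(P,j,k)$ in $O(m\log m)$ time.

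By dyadic decomposition, any subpath of $P$ is a union of $O(\log m)$ sets. We need a better bound for the subpath from the top of $P$ down to and including an edge $e$. Choose a multiple $y$ of $2^{\lfloor\log\omega(e)\rfloor}$ with $\pi(e)<y\le\pi(e)+\omega(e)$. The subpath consists of the edges with positions in $[0,y)$, and $y\le\omega(P)$. The binary expansion of $y$ therefore expresses it as a union of at most $\log(\omega(P)/\omega(e))+2$ sets.

Any tree path splits into at most two upward paths. Let one of them meet the heavy paths $P_1,\dots,P_\ell$ from bottom to top, and let $e_i$ be its lowest edge on $P_i$. For $i<\ell$, its part in $P_i$ reaches the top of $P_i$, and $\omega(e_{i+1})>\omega(P_i)$. The bounds for these parts telescope to at most $\log m+2\ell=O(\log m)$. The part in $P_\ell$ needs another $O(\log m)$ sets. Walking up the heavy paths from both ends of the tree path lists all the sets in $O(\log m)$ time.
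\end{proof}

\end{document}
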